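# Sharp thresholds for variational hyperparameter selection in sparse Gaussian process regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sparse Gaussian process regression is usually tuned by maximising the evidence lower bound (ELBO) instead of the marginal likelihood. We determine the statistical price of this substitution. Consider a Matérn process of smoothness $\nu$, observed with noise at $n$ random points in dimension $d$. The number of inducing variables known to suffice for optimal prediction is $N=n^{d/(d+2\nu)}$. We show that with $m\asymp N$ evenly spread inducing points the ELBO estimates are inconsistent. For larger $m$ their error is of order $N^{-1/2}+(N/m)^{2\nu/d}$, up to a logarithm when $\nu$ is estimated. Efficiency therefore requires $m\gg N^{1+d/(4\nu)}$, and optimising the inducing points jointly with the hyperparameters does not lower this threshold. We then construct a corrected estimator, with the same cost per step, that is efficient once $m$ exceeds $N$ by a power of $\log n$.

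## 1 Introduction

Exact Gaussian process (GP) regression takes $O(n^3)$ operations. The variational method of Titsias (2009) reduces this to $O(nm^2)$ by means of $m$ inducing variables. One objective, the ELBO, determines the approximate posterior, the inducing points and the hyperparameters. Its last role is the least understood.

Nieman and Szabó (2025) proved that variational posteriors tuned by the ELBO contract at the minimax rate adaptively, with about $N=n^{d/(d+2\nu)}$ inducing variables at smoothness $\nu$. Their theorems do not describe the selected hyperparameters. In their data example these nearly coincide with the empirical Bayes estimates. In other experiments they are markedly biased (Bauer et al., 2016). This leaves open when the ELBO can replace the marginal likelihood.

We answer this question for data generated by a Matérn process, so that true hyperparameters exist. For evenly spread inducing points and known $\nu$ the picture is as follows.

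| Aim | Number of inducing points |
|---|---|
| Consistent ELBO estimates | $m\gg N$ |
| Efficient ELBO estimates | $m\gg N^{1+d/(4\nu)}$ |
| Vanishing Kullback–Leibler divergence to the posterior | $m\gg N^{1+d/(2\nu)}$ |
| Efficient corrected estimates | $N$, up to logarithms |

**Related literature.** Burt et al. (2020) bounded the Kullback–Leibler divergence between the sparse and the exact posterior. A uniformly vanishing divergence justifies ELBO tuning, but it requires the third row of the table. Nieman et al. (2022, 2023) treated contraction and coverage for fixed hyperparameters. The bias of variational tuning has been illustrated by Turner and Sahani (2011), Bauer et al. (2016) and Harvey et al. (2026), and it motivates the tighter bounds of Artemev et al. (2021) and Titsias (2025). Stein (2014) showed that low-rank likelihoods can be poor approximations. We know of no earlier rate of convergence for the ELBO estimates of Matérn parameters.

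The exact likelihood on a fixed domain has been studied by Chen et al. (2000), Zhang (2004), Tang et al. (2021) and, recently, Simas and Wallin (2026). It is only our benchmark, and we prove what we need about it. Our correction uses three existing ideas: correcting a variational estimator by scoring steps (Westling and McCormick, 2019), estimating the trace in a Gaussian score by simulation (Stein et al., 2013), and random Fourier features (Rahimi and Recht, 2007).

**Contributions.**

- For inducing variables fixed in advance, we bound the error of the ELBO estimator from both sides by the trace term of the ELBO. This gives the thresholds above and shows that the smoothness is overestimated.
- We prove the same bounds when the inducing points also maximise the ELBO, with no assumption on how they are spread.
- We remove the bias at cost $O(nm^2)$ per step, and obtain efficiency with a nearly minimal number of inducing points.

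**Organization of the paper.** Section 2 introduces the model and the estimators. Section 3 states the general theorems and Section 4 applies them. The proofs are in the appendices.

## 2 Hyperparameter selection with variational Bayes

We observe
$$y_i=f(x_i)+\varepsilon_i,\qquad i=1,\dots,n.\tag{1}$$
The $x_i$ are i.i.d. with a density $g$ on $\mathcal X=[0,1]^d$ that is bounded above and away from zero. The errors are i.i.d. $\mathcal N(0,\tau)$. Independently of both, $f$ is a centred GP with Matérn covariance
$$k_\lambda(x,x')=\int e^{\mathrm i\omega\cdot(x-x')}s_\lambda(\omega)\,\bar d\omega,\qquad s_\lambda(\omega)=e^{a}(\kappa^2+|\omega|^2)^{-\alpha},\tag{2}$$
where $\alpha=\nu+d/2$ and $\bar d\omega=(2\pi)^{-d}d\omega$.

The hyperparameter $\lambda=(a,\nu,\kappa,\tau)$ ranges over a product $\Lambda$ of compact intervals, with $\nu,\kappa,\tau>0$. The intervals for $\nu$ and $\kappa$ may be single points, and then that parameter is *known*. The true value $\lambda_0$ lies in the relative interior of $\Lambda$. We assume that $d\le3$ or that $\kappa$ is known. For $d\le 3$ the parameter $\kappa$ cannot be estimated consistently (Zhang, 2004), and we treat it as a nuisance.

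Let $K$ be the covariance matrix of $f(\boldsymbol x)=(f(x_i))_{i\le n}$. Given inducing variables $\boldsymbol u=(u_1,\dots,u_m)$, which are linear functionals of $f$, put
$$Q=K_{f\boldsymbol u}K_{\boldsymbol{uu}}^{-1}K_{\boldsymbol uf},\qquad R=K-Q,\qquad \Sigma=K+\tau I,\qquad S=Q+\tau I.$$
The log marginal likelihood, and the ELBO maximised over the variational class (Titsias, 2009), are
$$\ell(\lambda)=\log\mathcal N(\boldsymbol y;0,\Sigma),\qquad \mathcal L(\lambda)=\log\mathcal N(\boldsymbol y;0,S)-\frac{\operatorname{tr}R}{2\tau}.\tag{3}$$
The gap $\Delta=\ell-\mathcal L\ge0$ is the Kullback–Leibler divergence from the variational to the exact posterior. We write $\hat\lambda$ for a maximiser of $\ell$ over $\Lambda$, the maximum marginal likelihood estimator (MMLE), and $\hat\lambda^{\rm var}$ for a maximiser of $\mathcal L$.

Signal and noise balance at frequency $L=n^{1/(2\alpha_0)}$, and $N=L^d=n^{d/(d+2\nu_0)}$. We describe errors in the coordinates
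$$\eta=\big(a-2(\nu-\nu_0)\log L,\ \nu\big),\qquad\theta=(\eta,\tau),\qquad D=\operatorname{diag}(\sqrt N,\sqrt N,\sqrt n).\tag{4}$$
Then $ns_\lambda(\omega)=e^{\eta_1}((\kappa^2+|\omega|^2)/L^2)^{-\alpha}$. So $\eta$ records the level and the slope of the log-spectrum where the data are informative. If $\nu$ is known we delete its coordinate, and $\eta=a$.

**Proposition 1.** *We have $D(\hat\theta-\theta_0)\rightsquigarrow\mathcal N(0,J^{-1})$, where $J=\operatorname{diag}(J_\eta,(2\tau_0^2)^{-1})$ and*
$$J_\eta=\frac12\iint\Big(\frac{g(x)e^{a_0}}{g(x)e^{a_0}+\tau_0|\xi|^{2\alpha_0}}\Big)^2w(\xi)w(\xi)^{\rm T}\,dx\,\bar d\xi,\qquad w(\xi)=(1,-2\log|\xi|)^{\rm T}.\tag{5}$$
*The model with $\kappa=\kappa_0$ is locally asymptotically normal with information $J$.*

Accordingly, we call an estimator $\theta^*$ *efficient* if $D(\theta^*-\hat\theta)\to0$ in probability. We use the notation
$$r_m=nm^{-1-2\nu_0/d},\qquad t_m=mr_m=N(N/m)^{2\nu_0/d},\qquad m_n^*=N^{1+d/(4\nu_0)}.$$
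Note that $t_m=\sqrt N$ at $m=m_n^*$. We set $\gamma_n=1$ if $\nu$ is known and $\gamma_n=\log n$ otherwise.

## 3 Accuracy of the variational estimator

We start with inducing variables $u_j=\int f\,d\mu_j$, $j\le m\le n$. The signed measures $\mu_j$ have total variation at most one and may depend on the design, but not on $\boldsymbol y$ or $\lambda$. We assume that at $\lambda_0$, for some constant $C$,
$$K_{\boldsymbol{uu}}\succeq n^{-C}I,\qquad\|R\|_{\rm op}\le C.\tag{6}$$
The first condition excludes only extreme ill-conditioning. The second is the counterpart of the operator norm bound that Nieman and Szabó (2025) verify to obtain contraction.

**Theorem 2.** *Assume (6) and let $T_n$ be the value of $\operatorname{tr}R$ at $\lambda_0$. Then $\hat\tau^{\rm var}$ is consistent, and there are $c,C>0$ such that the following hold.*

*(i) If $\gamma_n^2T_n=o(N)$, then*
$$c\,\frac{T_n}N-o_P(N^{-1/2})\le|\hat\eta^{\rm var}-\hat\eta|\le C\,\frac{\gamma_nT_n}N+o_P(N^{-1/2}).\tag{7}$$
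*If $\gamma_nT_n=o(\sqrt N)$, then $\hat\theta^{\rm var}$ is efficient.*

*(ii) If $T_n/(\sqrt N\log n)\to\infty$, then with probability tending to one,*
$$|\hat\theta^{\rm var}-\theta_0|+|\hat a^{\rm var}-a_0|\ge cT_n/N.$$

*(iii) If $m\le n/\log^2n$, then $T_n\ge ct_m$. Consequently, in this range efficiency requires $m/m_n^*\to\infty$.*

The reason is that the gradient of $\ell$ fluctuates on the scale $\sqrt N$, while the ELBO adds a drift of order $T_n$. The divergence $\Delta$ itself need not be small: its expectation at $\lambda_0$ is of order $T_n$ (Burt et al., 2020), and this may diverge while the estimator is efficient. The proof is in Appendix A.3.

In practice the inducing points are often optimised too. They then depend on $\boldsymbol y$ and can adapt to the noise, so Theorem 2 does not apply. Let $\mathcal Z_n\subset\mathcal X$ be a candidate set that contains the design points and is $n^{-C}$-separated for some $C$. It may be the design itself, or the design together with a very fine grid. Write $\mathcal L(\lambda,Z)$ for the ELBO with $\boldsymbol u=(f(z))_{z\in Z}$. We consider the range
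$$N(\log n)^{4+d/\nu_0}\le m\le n/\log^2n.\tag{8}$$

**Theorem 3.** *Assume (8), and let $(\hat\lambda^{\rm var},\hat Z)$ maximise $\mathcal L(\lambda,Z)$ over all $\lambda\in\Lambda$ and all $Z\subset\mathcal Z_n$ with $|Z|\le m$. Then*
$$c\Big(\frac Nm\Big)^{2\nu_0/d}-o_P(N^{-1/2})\le|\hat\eta^{\rm var}-\hat\eta|\le C\gamma_n\Big(\frac Nm\Big)^{2\nu_0/d}+o_P(N^{-1/2}).$$
*The estimator is efficient if $m/(m_n^*\gamma_n^{d/(2\nu_0)})\to\infty$, and only if $m/m_n^*\to\infty$.*

For known $\nu$ the threshold is thus exact. If $\nu_0\le d/\sqrt8$, then $m_n^*\ge n$ and no $m$ in the range (8) gives efficiency. This includes the exponential kernel in dimensions two and three.

The proof, in Appendix A.4, is an exchange argument. Every nearly optimal set contains a point whose removal costs only $O(r_m)$. Hence no added point can improve the optimal set by more than that. This stability controls the dependence between $\hat Z$ and the noise.

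We now remove the bias. Call $Z\subset\mathcal X$ *quasi-uniform* if $|Z|=m$ and its fill distance and separation are both of order $m^{-1/d}$. Fix such a set, independently of $\boldsymbol y$. Put
$$e_\omega=(e^{\mathrm i\omega\cdot x_j})_{j\le n},\qquad\psi_\omega=e_\omega-K_{f\boldsymbol u}K_{\boldsymbol{uu}}^{-1}(e^{\mathrm i\omega\cdot z})_{z\in Z},\qquad G_i=S^{-1}(\partial_iS)S^{-1}.$$
The ELBO gradient minus its expectation under $\lambda$ has coordinates $\frac12\{\boldsymbol y^{\rm T}G_i\boldsymbol y-\operatorname{tr}(G_iS)-\operatorname{tr}(G_iR)\}$. Only the last term is expensive. Since $R=\int s_\lambda\psi_\omega\psi_\omega^*\,\bar d\omega$, we can estimate that term by sampling frequencies.

Let $\nu_-$ be the lower end of the range of $\nu$. Draw $\omega_1,\dots,\omega_m$ independently from the density $p(\omega)\propto(1+m^{-1/d}|\omega|)^{-d-2\nu_-}$, and define
$$\Psi_i(\lambda)=\frac12\Big\{\boldsymbol y^{\rm T}G_i\boldsymbol y-\operatorname{tr}(G_iS)-\frac1m\sum_{l=1}^m\frac{s_\lambda(\omega_l)\,\psi_{\omega_l}^*G_i\psi_{\omega_l}}{(2\pi)^dp(\omega_l)}\Big\},\qquad\tilde{\mathcal I}_{ij}=\frac12\operatorname{tr}(G_i\,\partial_jS).\tag{9}$$
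Start at $\hat\lambda^{\rm var}$, keep $\kappa$ fixed, and perform $\lceil\log n\rceil$ steps $\theta\leftarrow\theta+\tilde{\mathcal I}^{-1}\Psi$. Stop early if a step is undefined or leaves $\Lambda$. Call the result $\hat\theta^{\rm cor}$. The steps are invariant under linear changes of coordinates. They can therefore be run in $(a,\nu,\tau)$, without knowing $\nu_0$.

**Theorem 4.** *Under (8), $\hat\theta^{\rm cor}$ is efficient. Each step takes $O(nm^2)$ arithmetic operations and evaluations of the kernel and its derivatives.*

The proof is in Appendix A.5. The order $N$ cannot be improved for $m$ fixed linear summaries of $\boldsymbol y$. By eigenvalue interlacing, their Fisher information about $a$ is at most half the sum of the $m$ largest squared eigenvalues of $K\Sigma^{-1}$. If $m=O(N)$, Lemma 14(b) shows that the next $N$ eigenvalues are bounded away from zero. A fixed fraction of the information is then lost.

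These results assume a correctly specified Matérn model and global maximisation of the ELBO. They make no claim about the squared exponential kernel or about local maxima. When $\nu$ is estimated, Theorem 3 leaves a logarithmic gap.

## 4 Examples

Below, $X_n\asymp Y_n+o_P(N^{-1/2})$ means that $X_n=c_nY_n+o_P(N^{-1/2})$ with $c_n$ between two positive constants.

### 4.1 Evenly spread inducing points

For a grid we can close the logarithmic gap and find the sign of the bias.

**Corollary 5.** *Let $Z$ be quasi-uniform and independent of $\boldsymbol y$, with $N\lesssim m\le n/\log^2n$.*

*(i) If $m=O(N)$, then $|\hat\eta^{\rm var}-\eta_0|+|\hat a^{\rm var}-a_0|\ge c$ with probability tending to one. If $m/N\to\infty$, then $\hat\theta^{\rm var}$ is consistent.*

*(ii) If $\nu$ is known and $m/N\to\infty$, then*
$$\hat a-\hat a^{\rm var}\asymp(N/m)^{2\nu_0/d}+o_P(N^{-1/2}).$$
*Efficiency holds if and only if $m/m_n^*\to\infty$.*

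*(iii) If $\nu$ is estimated and (8) holds, then*
$$\hat\nu^{\rm var}-\hat\nu\asymp(N/m)^{2\nu_0/d}\log(m/N)+o_P(N^{-1/2}).$$
*Efficiency holds if and only if $m/(m_n^*(\log n)^{d/(2\nu_0)})\to\infty$.*

*The same conclusions hold for the tighter bound of Titsias (2025), in which $\operatorname{tr}R/\tau$ is replaced by $\sum_j\log(1+R_{jj}/\tau)$.*

So the ELBO underestimates the amplitude when $\nu$ is known, and overestimates $\nu$ otherwise. For $d=2$ and $\nu_0=3/2$, efficiency of the ELBO needs $m\gg n^{8/15}$. The corrected estimator needs $n^{2/5}$ points, up to logarithms.

### 4.2 Spectral features

The sample spectral features used by Nieman and Szabó (2025) are the inner products of $f(\boldsymbol x)$ with the $m$ leading eigenvectors of $K$. They minimise $\operatorname{tr}R$, yet they have the same threshold.

**Corollary 6.** *Let $\nu$ and $\kappa$ be known, and let $N\lesssim m\le n/\log^2n$. Then parts (i) and (ii) of Corollary 5 hold for the sample spectral features.*

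### 4.3 Choosing the number of inducing points

The correction needs no prior knowledge of $\nu_0$. For a design as in (1), compute the MMLE $\check\nu$ from the first $\lfloor n^{1/4}\rfloor$ observations. Use the coarsest dyadic grid with at least $n^{d/(d+2\check\nu)}(\log n)^{5+d/\check\nu}$ points.

By Proposition 1, $\check\nu-\nu_0=O_P(n^{-c})$ for some $c>0$. So with probability tending to one the grid is one of two deterministic grids, both satisfying (8). Theorem 4 applies to each. The resulting estimator is efficient, and its cost per step is $nN^2$ up to logarithms.

## Appendix A. Proofs of the general theorems

With probability tending to one the design has the following three properties, and we condition on them.

- The points are $n^{-4}$-separated.
- Every cube in $\mathcal X$ of side $\rho\ge\rho_n:=(n^{-1}\log^{3/2}n)^{1/d}$ contains $\asymp n\rho^d$ points. This follows from Chernoff's bound.
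- The histogram with dyadic bin width $\asymp\rho_n$ converges to $g$ in $L^1$ (Devroye and Györfi, 1985, Chapter 3).

Inequalities involving the data hold with probability tending to one, uniformly over the stated parameters. We write $\|\cdot\|_q$ for Schatten norms and
$$K[\phi]=\int\phi\,e_\omega e_\omega^*\,\bar d\omega,\qquad\zeta=D(\theta-\theta_0),\qquad U_\delta=\{\lambda\in\Lambda:|\theta-\theta_0|\le\delta\},\qquad U=U_1.$$
Derivatives refer to the coordinates $(\eta_1,\eta_2,\kappa,\tau)$, and $\nabla$ is the gradient in $\theta$. We have $\partial_iK=K[w_is_\lambda]$ with
$$w_1=1,\qquad w_2=-\log\frac{\kappa^2+|\omega|^2}{L^2},\qquad w_\kappa=-\frac{2\alpha\kappa}{\kappa^2+|\omega|^2}.$$

On $U$ we have $|\nu-\nu_0|\lesssim1/\log n$, because $a$ is bounded. Hence $s_\lambda\asymp s_{\lambda_0}$ and $|w_2|\lesssim\log n$ on $\{|\omega|\le n^{C}\}$, for each fixed $C$. Taking $C$ large makes the contribution of higher frequencies smaller than any prescribed power of $1/n$. We suppress such terms. In particular $\Sigma\asymp\Sigma_0:=\Sigma_{\lambda_0}$ in the positive semidefinite order.

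Let $B_i=\Sigma^{-1/2}(\partial_i\Sigma)\Sigma^{-1/2}$ and $B_{ij}=\Sigma^{-1/2}(\partial_i\partial_j\Sigma)\Sigma^{-1/2}$. Then $B_\tau=\Sigma^{-1}$. By Lemma 10, on $U$, for $i,j\in\{1,2\}$ and fixed $q\ge1$,
$$\|B_i\|_q+\|B_{ij}\|_q\lesssim N^{1/q},\qquad\|B_i\|_{\rm op}\lesssim\gamma_n.\tag{10}$$
If $d\le3$, it also gives $\|B_\kappa\|_{5/3}\lesssim1$ and $\|B_{i\kappa}\|_2\lesssim\log n$. Integrating along a segment in $U$,
$$\|\Sigma^{-1/2}(K_{\lambda_0}-K)\Sigma^{-1/2}\|_2\lesssim1+\sqrt N|\eta-\eta_0|.$$
Let $A=A_\lambda$ be symmetric with polynomially bounded Lipschitz constant, and put $\bar A=\Sigma^{1/2}A\Sigma^{1/2}$. The last display and Lemma 12 give, on $U$,
$$\begin{aligned}|\operatorname{tr}A(\boldsymbol{yy}^{\rm T}-\Sigma)|&\lesssim\|\bar A\|_2\big(\log n+\sqrt N|\eta-\eta_0|\big)+\|\bar A\|_1|\tau-\tau_0|\\&\lesssim\|\bar A\|_2(\log n+|\zeta|).\end{aligned}\tag{11}$$

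### A.1 Asymptotic behaviour of the marginal likelihood

Let $\mathcal I_{ij}=\frac12\operatorname{tr}(B_iB_j)$ and $W=D^{-1}\nabla\ell(\lambda_0)$.

**Lemma 7.** *(a) For $\delta>0$ there is $c>0$ such that $\ell(\lambda)\le\ell(\lambda_0)-cN$ outside $U_\delta$, and $\ell(\lambda)\le\ell(\lambda_0)-cn$ whenever $|\tau-\tau_0|>\delta$.*

*(b) We have $W\rightsquigarrow\mathcal N(0,J)$. If $\delta_n\to0$, then uniformly on $U_{\delta_n}$ the $\theta$-block of $\mathcal I$ satisfies $D^{-1}\mathcal ID^{-1}\to J$, and*
$$D^{-1}\nabla\ell(\lambda)=W-J\zeta+o_P(1+|\zeta|).\tag{12}$$

*Proof.* (a) Write $F(\phi)=\log\det(I+K[\phi])$. A Gaussian integral gives $\mathbb Ee^{(\ell(\lambda)-\ell(\lambda_0))/2}=e^{-H}$, where
$$H=\frac n2\log\frac{\tau+\tau_0}{2\sqrt{\tau\tau_0}}+\frac12F\Big(\frac{s_\lambda+s_{\lambda_0}}{\tau+\tau_0}\Big)-\frac14F\Big(\frac{s_\lambda}\tau\Big)-\frac14F\Big(\frac{s_{\lambda_0}}{\tau_0}\Big).$$
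The last two terms are $o(n)$ by Lemma 10. So $H\gtrsim n$ if $|\tau-\tau_0|>\delta$.

Suppose that $H/N\to0$ along a sequence $\lambda_n\notin U_\delta$. Then $\tau_n\to\tau_0$. Put $L_n=\max(L,n^{1/(2\alpha_n)})$. Along a subsequence,
$$ns_{\lambda_0}(L_n\xi)\to c_0|\xi|^{-2\alpha_0},\qquad ns_{\lambda_n}(L_n\xi)\to c_1|\xi|^{-2\alpha_1},$$
with $c_0,c_1$ not both zero. By Lemma 11 and strict concavity of the logarithm, $\liminf H/L_n^d>0$ unless the two limits agree. If they agree, then $L_n/L$ is bounded and $\eta_n\to\eta_0$. Both cases are contradictory, so $H\gtrsim N$ outside $U_\delta$.

Markov's inequality gives $\mathbb P(\ell(\lambda)-\ell(\lambda_0)\ge-H)\le e^{-H/2}$. The function $\ell$ has Lipschitz constant at most $n^C(1+|\boldsymbol y|^2)$. A union bound over a net of polynomial size finishes the proof of (a).

(b) Take any sequence in $U_{\delta_n}$. Let $w$ be a linear combination of $w_1,w_2$, truncated at a fixed level, and let $B=\Sigma^{-1/2}K[ws_\lambda]\Sigma^{-1/2}$. For small $u$,
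$$F\Big(\frac{(1+uw)s_\lambda}\tau\Big)+F\Big(\frac{(1-uw)s_\lambda}\tau\Big)-2F\Big(\frac{s_\lambda}\tau\Big)=\log\det(I-u^2B^2)=-u^2\|B\|_2^2+O(u^4N).$$
Divide by $u^2N$, apply Lemma 11 to the left side, and let $u\to0$. Then remove the truncation by Lemma 10 and polarise. This gives (5), which is positive definite because $1$ and $\log|\xi|$ are linearly independent.

Moreover $\mathcal I_{i\tau}=O(N)$ for $i=1,2$, and $\mathcal I_{\tau\tau}=n/(2\tau^2)+O(N)$. Hence $D^{-1}\mathcal ID^{-1}\to J$. A linear combination of the coordinates of $W$ is a weighted sum of independent centred $\chi_1^2$ variables, with weights $O(N^{-1/2}\log n)$. Lyapunov's theorem gives the limit of $W$.

Differentiating twice,
$$\partial_i\partial_j\ell=-\mathcal I_{ij}+\tfrac12\operatorname{tr}A_{ij}(\boldsymbol{yy}^{\rm T}-\Sigma),\qquad\bar A_{ij}=B_{ij}-B_iB_j-B_jB_i.$$
For coordinates of $\theta$, (10) and (11) bound the last term by $o(N)$, or by $o(n)$ if $i=j=\tau$. So $D^{-1}\nabla^2\ell\,D^{-1}\to-J$ uniformly on $U_{\delta_n}$.

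For $j=\kappa$ and $\theta=\theta_0$, the last term is $O(\log^2n)$. Hölder's inequality gives $|\mathcal I_{i\kappa}|\le\|B_i\|_{5/2}\|B_\kappa\|_{5/3}$, which is $O(N^{2/5})$, or $O(n^{2/5})$ for $i=\tau$. Hence $D^{-1}\nabla\ell(\theta_0,\kappa)=W+o_P(1)$ uniformly in $\kappa$. Integrating the Hessian from $(\theta_0,\kappa)$ to $\lambda$ proves (12). ∎

### A.2 From gradients to estimators

**Lemma 8.** *Let $\tilde\lambda$ maximise a random differentiable function $\tilde{\mathcal L}$ over $\Lambda$, with $\tilde\theta\to\theta_0$ in probability. Let $\gamma_n^2T=o(N)$ and suppose that*
$$D^{-1}\nabla(\ell-\tilde{\mathcal L})(\tilde\lambda)=D^{-1}\beta+o_P(1+T/\sqrt N+|\tilde\zeta|),$$
*where $\beta_1\asymp T$, $|\beta_2|\lesssim\gamma_nT$ and $|\beta_\tau|\lesssim T$. Then, with $\beta_\eta=(\beta_1,\beta_2)$,*
$$\tilde\zeta=J^{-1}(W-D^{-1}\beta)+o_P(1+|\beta_\eta|/\sqrt N).\tag{13}$$

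*Proof.* By (12),
$$D^{-1}\nabla\tilde{\mathcal L}(\tilde\lambda)=W-J\tilde\zeta-D^{-1}\beta+o_P(1+T/\sqrt N+|\tilde\zeta|).$$
Since $\Lambda$ is convex, this vector has a nonnegative inner product with $\tilde\zeta$. So $|\tilde\zeta|=O_P(1+\gamma_nT/\sqrt N)$, and $|\tilde a-a_0|\lesssim\gamma_n|\tilde\zeta|/\sqrt N\to0$. Thus $\tilde\theta$ is interior and the gradient vanishes, which gives (13). ∎

Take $\tilde{\mathcal L}=\ell$ and $T=0$. With Lemma 7 this proves the first claim of Proposition 1, and integrating (12) proves the second. Subtracting the two versions of (13),
$$\tilde\eta-\hat\eta=-N^{-1}J_\eta^{-1}\beta_\eta+o_P(N^{-1/2}+|\beta_\eta|/N).\tag{14}$$
It also follows that $\tilde\theta$ is efficient when $\gamma_nT=o(\sqrt N)$.

### A.3 Proof of Theorem 2

For general inducing variables put
$$\psi_\omega=e_\omega-K_{f\boldsymbol u}K_{\boldsymbol{uu}}^{-1}\Big(\int e^{\mathrm i\omega\cdot x}d\mu_j(x)\Big)_{j\le m},\qquad R[w]=\int ws_\lambda\psi_\omega\psi_\omega^*\,\bar d\omega.$$
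Then $R=R[1]$. The matrix $K_{f\boldsymbol u}K_{\boldsymbol{uu}}^{-1}$ minimises this integral in the positive semidefinite order, so $\partial_iR=R[w_i]$ for $i=1,2$.

The first condition in (6) extends to $U$. It bounds $|\psi_\omega|$ and the Lipschitz constants of all matrices below by powers of $n$. High frequencies are therefore negligible here too. With the minimising property this gives, on $U$,
$$R_\lambda\asymp R_{\lambda_0},\qquad\pm R[w_i]\lesssim\gamma_nR.\tag{15}$$
The $j$th eigenvalue of $R$ is at most that of $K$, and at most a constant. Hence $T_n\lesssim\operatorname{tr}(K\Sigma^{-1})\lesssim N$.

Differentiating (3),
$$\partial_i\mathcal L=\tfrac12\operatorname{tr}G_i(\boldsymbol{yy}^{\rm T}-\Sigma)-\beta_i,\qquad\beta_i=\partial_i\frac{\operatorname{tr}R}{2\tau}-\tfrac12\operatorname{tr}(G_iR).\tag{16}$$
Let $Y=\Sigma^{1/2}S^{-1}\Sigma^{1/2}-I$. It has the eigenvalues of $S^{-1}R$, so $\|Y\|_q\lesssim\|R\|_q$. For $i=1,2,\tau$,
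$$\bar G_i=(I+Y)\big(B_i-\Sigma^{-1/2}(\partial_iR)\Sigma^{-1/2}\big)(I+Y).$$
Consequently
$$\|\bar G_i\|_{\rm op}\lesssim\gamma_n,\qquad\|\bar G_i-B_i\|_q\lesssim\gamma_n\|R\|_q,\tag{17}$$
and $\gamma_n$ can be omitted unless $i=2$. Since $\partial_i\ell$ is the first term of (16) with $\bar G_i$ replaced by $B_i$, (11) gives
$$|\partial_i\Delta-\beta_i|\lesssim\gamma_n\|R\|_2(\log n+|\zeta|)\quad\text{on }U.\tag{18}$$
Next, $0\preceq G_1=S^{-1}QS^{-1}\preceq I/(4\tau)$. Therefore
$$\frac{3\operatorname{tr}R}{8\tau}\le\beta_1\le\frac{\operatorname{tr}R}{2\tau},\qquad|\beta_2|\lesssim\gamma_nT_n,\qquad|\beta_\tau|\lesssim T_n.\tag{19}$$

Finally, split $\Delta=\Delta_1+\Delta_2$, where
$$2\Delta_1=\operatorname{tr}R/\tau+\log\det S-\log\det\Sigma,\qquad2\Delta_2=\boldsymbol y^{\rm T}(S^{-1}-\Sigma^{-1})\boldsymbol y.$$
Both parts are nonnegative, and $\mathbb E\Delta(\lambda_0)\le T_n/\tau_0$. Thus
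$$\ell(\hat\lambda^{\rm var})\ge\mathcal L(\lambda_0)=\ell(\lambda_0)-O_P(T_n).\tag{20}$$
By Lemma 7(a), $\hat\tau^{\rm var}$ is consistent, and $\hat\theta^{\rm var}$ is consistent if $T_n=o(N)$.

(i) We have $\|R\|_2\lesssim\sqrt{T_n}$ and $\sqrt{T_n}\log^2n=o(\sqrt N+T_n)$. So (18) and (19) verify the assumptions of Lemma 8, and (14) gives the claims.

(ii) By (10) and (17), $\|\bar G_1\|_1\lesssim N$ and $\|\bar G_1\|_2\lesssim\sqrt N$. On $U_\delta$, (11), (16) and (19) give
$$\partial_1\mathcal L\le C(\sqrt N\log n+\delta N)-cT_n.$$
This is negative when $\delta$ is a small multiple of $T_n/N$. So the maximiser lies outside $U_\delta$, or $\hat a^{\rm var}$ is the lower end of its interval.

(iii) Since $Q\preceq K$ has rank at most $m$, $T_n$ is at least the sum of the eigenvalues of $K$ beyond the $m$th. By Lemma 14(b) this is $\gtrsim t_m$.

If $m=O(m_n^*)$ along a subsequence, then $T_n\gtrsim\sqrt N$ there. When $T_n\le\sqrt N\log^2n$, part (i) excludes efficiency. Otherwise part (ii) does, because an efficient estimator has $|\theta-\theta_0|+|a-a_0|=O_P(N^{-1/2}\log n)$. ∎

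### A.4 Proof of Theorem 3

Write $t=t_m$, $v=\Sigma^{-1}\boldsymbol y$ and $\tilde v=S^{-1}\boldsymbol y$. Let $\mathbb H$ be the reproducing kernel Hilbert space of $k_\lambda$. Let $P_Z$ be the projection onto the span of $\{k_\lambda(\cdot,z):z\in Z\}$.

We use the terms *empty*, *full* and *anchored*, the cutoffs $\chi_C$, and the vectors $\boldsymbol\chi_C$, all defined before Lemma 13. By Lemma 13(a), $K_{\boldsymbol{uu}}\succeq n^{-C}I$ for all $Z\subset\mathcal Z_n$. So $\pm R[w_i]\lesssim\gamma_nR$ holds uniformly in $Z$.

**Step 1: the two parts of the gap.** We have
$$2\Delta_2=v^{\rm T}Rv+v^{\rm T}RS^{-1}Rv,\qquad2\Delta_1=\int_0^1\operatorname{tr}\big[(\tau^{-1}I-(S+uR)^{-1})R\big]du.$$
For $u\ge1/2$ we have $S+uR\succeq\tau I+K/2$. Therefore
$$\operatorname{tr}(K\Sigma^{-1}R)\lesssim\Delta_1\lesssim\operatorname{tr}R.\tag{21}$$
Adding a point to $Z$ changes $Q$ into $Q+\boldsymbol{hh}^{\rm T}$ for some vector $\boldsymbol h$. It raises $2\mathcal L$ by
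$$\Big[\frac{|\boldsymbol h|^2}\tau-\log(1+\boldsymbol h^{\rm T}S^{-1}\boldsymbol h)\Big]+\frac{(\boldsymbol h^{\rm T}S^{-1}\boldsymbol y)^2}{1+\boldsymbol h^{\rm T}S^{-1}\boldsymbol h},\tag{22}$$
where $S$ refers to the smaller set. Both terms are nonnegative.

**Step 2: the optimal gap has order $t$.** For dyadic $\rho\asymp m^{-1/d}$, let $Z_\rho$ consist of one design point in each corner subcube of each dyadic cube of side $\rho$. This set anchors all these cubes. By Lemmas 12 and 14(a), uniformly on $U$,
$$\operatorname{tr}R_{Z_\rho}+v^{\rm T}R_{Z_\rho}v+\Delta(\lambda,Z_\rho)\lesssim t.\tag{23}$$
We can choose $\rho$ with $|Z_\rho|\le m$. As in (20), $\hat\theta^{\rm var}$ is then consistent, and $\Delta(\hat\lambda^{\rm var},\hat Z)\le C_1t$.

For a lower bound, note that $\tau v-\boldsymbol\varepsilon=\tau\Sigma^{-1}f(\boldsymbol x)-K\Sigma^{-1}\boldsymbol\varepsilon$. Its squared norm has mean $\lesssim\operatorname{tr}(K\Sigma^{-1})\lesssim N$, and is $O(N)=o(m)$ uniformly on $U$ by Lemma 12.

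Fix $\epsilon\in(0,1)$ and a dyadic $\rho\asymp m^{-1/d}$. The $\rho^{-d}$ variables $\boldsymbol\chi_C^{\rm T}\boldsymbol\varepsilon$ are i.i.d. normal. At most a fraction $\epsilon/2$ of their squares lie below the $\epsilon/4$-quantile. So the squares in any subfamily of relative size $\epsilon$ sum to at least $c(\epsilon)\rho^{-d}$. By Lemma 14(b), simultaneously for all $\lambda\in U$ and all $Z$ that leave a fraction $\epsilon$ of the cubes empty,
$$2\Delta_2\ge v^{\rm T}Rv\ge c'(\epsilon)\,n\rho^{2\nu_0}.\tag{24}$$
The constant $c'(\epsilon)$ does not depend on the ratio $\rho/m^{-1/d}$. Taking $2m\le\rho^{-d}\lesssim m$ shows that $\Delta_2\gtrsim t$ whenever $|Z|\le m$.

**Step 3: one point is cheap to remove.**

**Lemma 9.** *Simultaneously for all $\lambda\in U$ and $Z\subset\mathcal Z_n$ with $\Delta(\lambda,Z)\le C_1t$, some $z\in Z$ satisfies*
$$\mathcal L(\lambda,Z)-\mathcal L(\lambda,Z\setminus\{z\})\lesssim r_m.$$

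*Proof.* Take a dyadic $\rho\asymp m^{-1/d}$, with a large constant of proportionality. Apply (24) at side $\rho/k_0$ with $\epsilon=k_0^{-d}/2$. It shows that at least half of the cubes of side $\rho$ are full.

In each full cube $C$ choose $z_C\in Z$ with $\chi_C(z_C)=1$. Let $h_C$ be a unit vector in the range of $P_Z$ that vanishes on $Z\setminus\{z_C\}$. Removing $z_C$ subtracts $\boldsymbol h_C\boldsymbol h_C^{\rm T}$ from $Q$, where $\boldsymbol h_C=h_C(\boldsymbol x)$.

The function $\tilde h_C=\chi_Ch_C$ agrees with $h_C$ on $Z$ and vanishes on $Z_\rho$. By Lemma 13(b), $\|\tilde h_C\|_{\mathbb H}\lesssim1$. The supports are disjoint, so Lemma 13(a) and duality give
$$\sum_C\langle F,\tilde h_C\rangle^2\lesssim\|F\|_{\mathbb H}^2,\qquad F\in\mathbb H.\tag{25}$$
For $b\in\mathbb R^n$ put $F_b=\sum_jb_jk_\lambda(\cdot,x_j)$, so that $b^{\rm T}R_Zb=\|(I-P_Z)F_b\|^2_{\mathbb H}$. Then
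$$b^{\rm T}\boldsymbol h_C=\langle P_ZF_b,\tilde h_C\rangle=\langle(I-P_{Z_\rho})F_b,\tilde h_C\rangle-\langle(I-P_Z)F_b,\tilde h_C\rangle.$$
Hence $\sum_C\boldsymbol h_C\boldsymbol h_C^{\rm T}\lesssim R_{Z_\rho}+R_Z$. By (21) and (23),
$$\sum_C\boldsymbol h_C^{\rm T}K\Sigma^{-1}\boldsymbol h_C\lesssim t.$$

The functional $|\boldsymbol y-h(\boldsymbol x)|^2/\tau+\|h\|_{\mathbb H}^2$ is minimised over $\mathbb H$ by $F_v$, and over the range of $P_Z$ by $P_ZF_{\tilde v}$. The two minima differ by $2\Delta_2$. Therefore $\|P_ZF_{\tilde v}-F_v\|^2_{\mathbb H}\le2\Delta_2$. Also
$$\tilde v^{\rm T}\boldsymbol h_C=\langle P_ZF_{\tilde v}-F_v,\tilde h_C\rangle+\langle(I-P_{Z_\rho})F_v,\tilde h_C\rangle.$$
So (23) and (25) give $\sum_C(\tilde v^{\rm T}\boldsymbol h_C)^2\lesssim t$.

There are $\asymp m$ full cubes. For one of them, $\boldsymbol h=\boldsymbol h_C$ satisfies
$$\boldsymbol h^{\rm T}K\Sigma^{-1}\boldsymbol h+(\tilde v^{\rm T}\boldsymbol h)^2\lesssim r_m.$$
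Since $\boldsymbol{hh}^{\rm T}\preceq K$, the first term is at least $|\boldsymbol h|^4/(|\boldsymbol h|^2+\tau)$. Thus $|\boldsymbol h|\lesssim1$.

Now apply (22) to $Z\setminus\{z_C\}$, with matrix $S_-=S-\boldsymbol{hh}^{\rm T}$. The bracket equals
$$\int_0^1\boldsymbol h^{\rm T}\big(\tau^{-1}I-(S_-+u\boldsymbol{hh}^{\rm T})^{-1}\big)\boldsymbol h\,du\le\boldsymbol h^{\rm T}K\Sigma^{-1}\boldsymbol h/\tau.$$
The other term equals $(1+\boldsymbol h^{\rm T}S_-^{-1}\boldsymbol h)(\tilde v^{\rm T}\boldsymbol h)^2$. Both are $O(r_m)$. ∎

**Step 4: stability of the optimum.** From now on everything is evaluated at $(\hat\lambda^{\rm var},\hat Z)$. Add a design point $x_j\notin\hat Z$, and then remove a point by Lemma 9. The resulting set is admissible, so adding $x_j$ gained at most $O(r_m)$.

In (22) we have $\boldsymbol h=R_{\cdot j}/\sqrt{R_{jj}}$. The bracket is at least $|\boldsymbol h|^2/\tau-\log(1+|\boldsymbol h|^2/\tau)$, so $|\boldsymbol h|\lesssim1$. The second term then gives $(R\tilde v)_j^2\lesssim r_mR_{jj}$. This also holds for $x_j\in\hat Z$, where both sides vanish. Summing over $j$,
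$$|R\tilde v|^2\lesssim r_m\operatorname{tr}R.$$
Apply Lemma 14(c) with $\rho^{-d}\asymp m/\log\log n$. By (21) and (8),
$$\operatorname{tr}R\lesssim t\Big((\log\log n)^{2\nu_0/d}+\log n+\frac m{N\log\log n}\Big)=o(tm/N).$$
We conclude that
$$|R\tilde v|^2=o(t^2/N).\tag{26}$$

**Step 5: the gradient of the gap.** Use $\tilde v-v=\Sigma^{-1}R\tilde v$. For $i=1,2$,
$$2\partial_i\Delta_2=\tilde v^{\rm T}R[w_i]\tilde v-2(B_i\Sigma^{-1/2}\boldsymbol y)^{\rm T}\Sigma^{-1/2}R\tilde v-\tilde v^{\rm T}R\Sigma^{-1/2}B_i\Sigma^{-1/2}R\tilde v.$$
Moreover $\tilde v^{\rm T}R\tilde v=2\Delta_2+\tilde v^{\rm T}R\Sigma^{-1}R\tilde v$. By (10) and Lemma 12, $|B_i\Sigma^{-1/2}\boldsymbol y|^2\lesssim N$ uniformly on $U$. So (26) and Step 2 give
$$\partial_1\Delta_2=\Delta_2+o(t)\asymp t,\qquad|\partial_2\Delta_2|\lesssim\gamma_nt.$$

Next,
$$2\partial_i\Delta_1=\operatorname{tr}\big((S^{-1}-\Sigma^{-1})K[w_is_\lambda]\big)+\operatorname{tr}\big((\tau^{-1}I-S^{-1})R[w_i]\big).$$
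The first factor in each trace is positive semidefinite. Hence $\partial_1\Delta_1\ge0$ and $|\partial_2\Delta_1|\lesssim\gamma_n\partial_1\Delta_1$. Let $k_j\ge q_j$ be the ordered eigenvalues of $K/\tau$ and $Q/\tau$. Then
$$2\Delta_1=\sum_j\int_{q_j}^{k_j}\frac x{1+x}\,dx,\qquad2\partial_1\Delta_1=\sum_j\int_{q_j}^{k_j}\frac{x(2+x)}{(1+x)^2}\,dx.$$
So $\partial_1\Delta_1\le2\Delta_1\lesssim t$.

Multiplying $K$ and $\tau$ by a common factor leaves $\Delta_1$ unchanged and divides $\Delta_2$ by that factor. Thus $\tau\partial_\tau\Delta=-\partial_1\Delta-\Delta_2=O(t)$.

By (8), $\gamma_n^2t=o(N)$. Lemma 8 therefore applies to $\mathcal L(\cdot,\hat Z)$ with $T=t$ and $\beta=\nabla\Delta$, and (14) proves the theorem. ∎

### A.5 Proof of Theorem 4

By Lemmas 13(a) and 14, condition (6) holds. On $U$ we have $\operatorname{tr}R\asymp t_m$ and $\|R\|_2^2\lesssim r_mt_m=t_m^2/m$. By (8),
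$$\epsilon_n:=\gamma_n\log n\,\sqrt{r_mt_m/N}\to0.$$
Each term of the average in (9) has mean $\operatorname{tr}(G_iR)$. By (17) and Lemma 15 it is bounded by $C\gamma_nt_m$.

With probability tending to one all $|\omega_l|$ are at most a power of $n$. The average and its mean then have polynomial Lipschitz constants in $\lambda$. Hoeffding's inequality on a net shows that they differ by $O(\gamma_nt_m\sqrt{\log n/m})$, uniformly on $U$. Together with (16) and (18), this gives
$$|D^{-1}(\Psi-\nabla\ell)|\lesssim\epsilon_n(1+|\zeta|).$$

Also $\tilde{\mathcal I}_{ij}=\frac12\operatorname{tr}(\bar G_i\,\Sigma^{-1/2}(\partial_jS)\Sigma^{-1/2})$. The two factors differ from $B_i$ and $B_j$ by $o(\sqrt N)$ in $\|\cdot\|_2$. Hence $D^{-1}\tilde{\mathcal I}D^{-1}\to J$ uniformly on $U_{\delta_n}$. By (12), one step maps $\zeta$ to
$$J^{-1}W+o_P(1)(1+|\zeta|),$$
with the same $o_P(1)$ factor for all starting points in $U_{\delta_n}$.

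By (13), the initial value lies in the ball $|\zeta|\le C(\log n+\gamma_nt_m/\sqrt N)$. Since $\gamma_n^2t_m=o(N)$, this ball lies in $U_{\delta_n}$ for some $\delta_n\to0$. The step maps the ball into itself. After $\lceil\log n\rceil$ steps, $\zeta=J^{-1}W+o_P(1)$, which is efficiency.

For the cost, $Q$ and its derivatives have explicit factorisations of rank at most $2m$. By Woodbury's identity, the traces in (9) cost $O(nm^2)$. After this preparation, each $\psi_{\omega_l}$ and each product with $G_i$ costs $O(nm)$. ∎

## Appendix B. Proofs for the examples

### B.1 Proof of Corollary 5

By Lemmas 13(a) and 14, (6) holds and $T_n\asymp t_m$. Part (i) follows from Theorem 2(ii) and (20). Part (ii) follows from (14) and (19).

For (iii), put $L_m=m^{1/d}$. Then $w_2+2\log(L_m/L)=-\log((\kappa^2+|\omega|^2)/L_m^2)$. Integrating this against the bound of Lemma 15 gives
$$\operatorname{tr}R[w_2]=-\tfrac2d\log(m/N)\operatorname{tr}R+O(t_m).$$
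Also $|\operatorname{tr}(G_2R)|\lesssim r_m\|\bar G_2\|_1\lesssim r_m(N+t_m\log n)=o(t_m)$. Hence $-\beta_2\asymp t_m\log(m/N)$, whereas $\beta_1\asymp t_m$.

The diagonal of $J_\eta^{-1}$ is positive, so (14) gives the stated bias. By (13), efficiency holds exactly when $t_m\log(m/N)=o(\sqrt N)$. This is the stated condition on $m$.

The bound of Titsias (2025) lies between $\mathcal L$ and $\ell$, so (20) holds for it. By Lemma 13(b), $R_{jj}\lesssim t_m/n$. Its gradient therefore differs from $\nabla\mathcal L$ by $O(\gamma_nt_m^2/n)=o(t_m)$, and the same proof applies. ∎

### B.2 Proof of Corollary 6

With $\nu$ and $\kappa$ known, the eigenvectors do not depend on $\lambda$. Dividing them by $\sqrt n$ gives measures of total variation at most one. Lemma 14(b) gives the first condition in (6).

Spectral truncation minimises both $\|R\|_{\rm op}$ and $\operatorname{tr}R$. Comparison with a grid gives $\|R\|_{\rm op}\lesssim r_m$ and $T_n\lesssim t_m$, and Theorem 2(iii) gives $T_n\gtrsim t_m$. Now argue as in Appendix B.1. ∎

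## Appendix C. Technical lemmas

**Lemma 10.** *Let $\phi=c(\kappa^2+|\omega|^2)^{-\alpha}$ and $\Sigma=K[\phi]+\tau I$. Here $c>0$ is arbitrary, and $\kappa,\tau>0$ and $\alpha>d/2$ range over compact sets. For real even $w$ and $q\ge1$,*
$$\|\Sigma^{-1/2}K[w\phi]\Sigma^{-1/2}\|_q^q\lesssim\int|w|^q\min(1,n\phi)\,d\omega,\qquad F(\phi)\lesssim\int\log(1+n\phi)\,d\omega.$$

*Proof.* Let $\chi$ be smooth, compactly supported and equal to one on $\mathcal X$. The function $\chi(x)e^{\mathrm i\omega\cdot x}$ has squared norm
$$\int\frac{|\hat\chi(\omega'-\omega)|^2}{\phi(\omega')}\,\bar d\omega'\lesssim\frac1{\phi(\omega)}$$
in the Hilbert space of $\phi$. So $|b^*e_\omega|^2\lesssim b^*K[\phi]b/\phi(\omega)$. Also $|b^*e_\omega|^2\le n|b|^2$. Together these give
$$e_\omega^*\Sigma^{-1}e_\omega\lesssim\min(n,1/\phi(\omega)).$$
Let $b_j$ be orthonormal eigenvectors of the matrix in the statement. Its eigenvalues are the integrals of $w$ against the measures $\phi|b_j^{\rm T}\Sigma^{-1/2}e_\omega|^2\bar d\omega$. These have mass at most one, and their sum is $\phi\,e_\omega^*\Sigma^{-1}e_\omega\,\bar d\omega$. Jensen's inequality proves the first bound.

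The second follows from
$$F(\phi)=\int_0^1\operatorname{tr}\big((I+uK[\phi])^{-1}K[\phi]\big)\,du\lesssim\int\!\!\int_0^1\min(n\phi,1/u)\,du\,d\omega.\qquad∎$$

The next lemma is a version of the classical limit theorem of Kac et al. (1953).

**Lemma 11.** *Let $\lambda_n,\lambda_n'\in\Lambda$ and $L_n\asymp n^{1/(2\min(\alpha_n,\alpha_n'))}$. Let $\phi_n$ be even, with $0\le\phi_n\lesssim s_{\lambda_n}+s_{\lambda_n'}$ and $n\phi_n(L_n\xi)\to\phi(\xi)$ almost everywhere. Then*
$$L_n^{-d}F(\phi_n)\to\iint\log(1+g(x)\phi(\xi))\,dx\,\bar d\xi.$$

*Proof.* The functional $F$ is monotone and subadditive, and $F(\phi')\le n\int\phi'\,\bar d\omega$. So frequencies above $L_n/\epsilon$ contribute $O(\epsilon^{2\nu_-}L_n^d)$.

Below $\epsilon L_n$, for large $n$, we have $s_\lambda\le2\epsilon^2L_n^2s_\lambda/(\kappa^2+|\omega|^2)$. By Lemma 10 these frequencies contribute $O(\epsilon^cL_n^d)$ for some $c>0$. On the remaining annulus the convergence holds in $L^1$. We may therefore assume that $n\phi_n(\omega)=\phi(\omega/L_n)$, with $\phi$ smooth and compactly supported.

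Now $F(\phi_n)=\log\det(I+\sum_jV_{x_j}\otimes V_{x_j})$, where $V_x=\phi_n^{1/2}e^{\mathrm i\omega\cdot x}\in L^2(\bar d\omega)$. We have
$$\|V_x\|^2\lesssim L_n^d/n,\qquad\|V_x-V_{x'}\|\lesssim L_n|x-x'|\,\|V_x\|.$$
Replace the empirical measure by the histogram, then by $g$, and then by a continuous compactly supported $g'\ge0$. Since $L_n\rho_n\to0$, the operator changes by $O(L_n^d(o(1)+\|g-g'\|_{L^1}))$ in trace norm. The log-determinant changes by no more.

The resulting operator $\mathcal T$ has bounded norm. Write $\operatorname{tr}\mathcal T^j$ as a $j$-fold integral over space and rescale the differences of the variables by $L_n$. Dominated convergence gives
$$L_n^{-d}\operatorname{tr}\mathcal T^j\to\int(g')^j\,dx\int\phi^j\,\bar d\xi.$$
Uniform polynomial approximation of $\log(1+x)/x$ finishes the proof. ∎

**Lemma 12.** *Let $X$ be a standard normal vector of dimension at most $2n$. Let $A_\lambda$, $\lambda\in U$, be symmetric matrices with polynomially bounded Lipschitz constant. For each $C$, with probability tending to one and for all $\lambda\in U$,*
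$$|X^{\rm T}A_\lambda X-\operatorname{tr}A_\lambda|\lesssim\|A_\lambda\|_2\log n+n^{-C}.$$

*Proof.* By Lemma 1 of Laurent and Massart (2000), the deviation for one $\lambda$ exceeds a constant times $\|A_\lambda\|_2x$ with probability $O(e^{-x})$, for $x\ge1$. Take a union bound over a net of polynomial size. Extend it to $U$ using the Lipschitz bound and $|X|^2\lesssim n$. ∎

For the remaining lemmas fix a large power of two $k_0\ge8$, and divide each dyadic cube $C\subset\mathcal X$ into $k_0^d$ congruent subcubes. Its *corner subcubes* are those in the rescaled copy of $[0,1/4]^d$. Given a set $Z$, we call a cube

- *empty* if its interior contains no point of $Z$;
- *full* if none of its subcubes is empty;
- *anchored* if none of its corner subcubes is empty.

Let $\chi_C$ be the rescaled copy of a fixed smooth function $0\le\chi\le1$ that is supported in $(1/4,3/4)^d$ and equals one on $[3/8,5/8]^d$. Put $\boldsymbol\chi_C=\chi_C(\boldsymbol x)/|\chi_C(\boldsymbol x)|$.

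Part (b) of the next lemma is a variant of the estimates for functions with scattered zeros of Narcowich et al. (2005). We need it uniformly in the smoothness.

**Lemma 13.** *The following hold uniformly in $\lambda\in\Lambda$ and $\rho\le1$.*

*(a) Functions with disjoint compact supports satisfy $\|\sum_jh_j\|_{\mathbb H}^2\lesssim\sum_j\|h_j\|_{\mathbb H}^2$. A fixed smooth bump rescaled to width $\rho$ has squared norm $O(\rho^{-2\nu})$. In particular, $K_{\boldsymbol{uu}}\gtrsim\rho^{2\nu}I$ for $\rho$-separated inducing points.*

*(b) If $h$ vanishes on $Z$, then, with $C$ ranging over the anchored cubes of side $\rho$,*
$$\sum_C\sup_C|h|^2\lesssim\rho^{2\nu}\|h\|_{\mathbb H}^2,\qquad\|\chi_Ch\|_{\mathbb H}\lesssim\|h\|_{\mathbb H}.$$

*Proof.* We have $\|h\|_{\mathbb H}^2\asymp\|h\|_{L^2}^2+|h|_\alpha^2$, where $|h|_\alpha^2=\int|\omega|^{2\alpha}|\hat h|^2\,\bar d\omega$.

(a) For integer $\alpha$ both terms are additive. For $\alpha=j+\sigma$ with $0<\sigma<1$, the seminorm $|h|^2_\alpha$ is a constant multiple of
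$$\iint\frac{|\nabla^jh(x)-\nabla^jh(x')|^2}{|x-x'|^{d+2\sigma}}\,dx\,dx'.$$
For each pair $(x,x')$ at most two summands contribute, which proves the first claim. The second follows by scaling.

For the third, test against $h=\sum_zb_z\varphi_z$, where the $\varphi_z$ are disjoint bumps with $\varphi_z(z)=1$. This gives $b^{\rm T}K_{\boldsymbol{uu}}b\ge|b|^4/\|h\|^2_{\mathbb H}\gtrsim\rho^{2\nu}|b|^2$.

(b) We prove the bounds with $|h|_\alpha$ on the right, so we may rescale to $\rho=1$. Split $h=h_1+h_2$ into frequencies below and above one. Fix an integer $j$ larger than every $\alpha$. Then
$$\|h_2\|_{H^\alpha}+\|\nabla^jh_1\|_{H^d}\lesssim|h|_\alpha.$$
By Sobolev embedding on unit cubes, $a_C=\sup_C|h_2|+\sup_C|\nabla^jh_1|$ satisfies $\sum_Ca_C^2\lesssim|h|_\alpha^2$.

On $C$, the function $h_1$ is within $O(a_C)$ of its Taylor polynomial of degree $j-1$, together with its derivatives up to order $j$. This polynomial is $O(a_C)$ at the zeros of $h$ in the corner subcubes. For large $k_0$, Markov's polynomial inequality shows that it is $O(a_C)$ on the whole corner. By equivalence of norms on polynomials, the same holds on $C$, with all derivatives.

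Thus $\sup_C|h|\lesssim a_C$ and $\|\chi_Ch_1\|_{H^j}\lesssim a_C$. Finally, $\|\chi_Ch_2\|_{H^\alpha}\lesssim\|h_2\|_{H^\alpha}$. ∎

**Lemma 14.** *Let $\lambda\in U$, let $Z$ be finite, and let $\rho$ be dyadic with $n\rho^d\gtrsim\log^2n$.*

*(a) If all cubes of side $\rho$ are anchored, then $\|R\|_{\rm op}\lesssim n\rho^{2\alpha_0}$ and $\operatorname{tr}R\lesssim n\rho^{2\nu_0}$.*

*(b) We have $R\gtrsim n\rho^{2\alpha_0}\sum_C\boldsymbol\chi_C\boldsymbol\chi_C^{\rm T}$, summed over the empty cubes of side $\rho$. In particular, the $j$th eigenvalue of $K$ is $\gtrsim r_j$ for $j\lesssim n/\log^2n$.*

*(c) We have $\operatorname{tr}R\lesssim n\rho^{2\nu_0}+(\log n+(L\rho)^{-d})\operatorname{tr}(K\Sigma^{-1}R)$.*

*Proof.* On $U$ we have $\rho^\nu\asymp\rho^{\nu_0}$. We use the identity
$$b^{\rm T}Rb=\sup\{(b^{\rm T}h(\boldsymbol x))^2:\|h\|_{\mathbb H}\le1,\ h|_Z=0\}.$$
Part (a) follows from Lemma 13(b), since each cube holds $O(n\rho^d)$ design points.

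For (b), test with $h=\sum_C(\boldsymbol\chi_C^{\rm T}b)\chi_C/|\chi_C(\boldsymbol x)|$. Use Lemma 13(a) and $|\chi_C(\boldsymbol x)|^2\asymp n\rho^d$. The $\boldsymbol\chi_C$ are orthonormal, so $Z=\emptyset$ gives the eigenvalue bound.

For (c), let $M_\varrho$ be the number of empty cubes of side $\varrho$. For each $x_j$ take the smallest full dyadic cube of side at least $k_0\rho$ that contains it. By Lemma 13(b), $R_{jj}$ is at most a constant times the $2\nu_0$th power of its side.

If that side exceeds $k_0\rho$, then the child cube containing $x_j$ has an empty subcube. If no such full cube exists, then $\mathcal X$ has an empty subcube and $R_{jj}\lesssim1$. Counting design points, we obtain a sum over dyadic scales:
$$\operatorname{tr}R\lesssim n\rho^{2\nu_0}+\sum_{\varrho\ge\rho}M_\varrho\,n\varrho^{2\alpha_0}.\tag{27}$$

Fix $\varrho$, and take a dyadic $\varrho'\ge\varrho$ with $\varrho'\asymp\max(\varrho,1/L)$. For each dyadic cube $C'$ of side $\varrho'$, let $\varphi_{C'}\ge0$ be a bump that equals one on $C'$ and is supported in the tripled cube. These bumps split into $3^d$ families with disjoint supports. Since $\varrho'^{-2\nu_0}\lesssim n\varrho'^d$, Lemma 13(a) gives
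$$b^{\rm T}K\Sigma^{-1}b=\sup_h\big\{2b^{\rm T}h(\boldsymbol x)-|h(\boldsymbol x)|^2-\tau\|h\|_{\mathbb H}^2\big\}\gtrsim\frac1{n\varrho'^d}\sum_{C'}(b^{\rm T}\varphi_{C'}(\boldsymbol x))^2.$$
Each empty cube $C\subset C'$ of side $\varrho$ satisfies $(\boldsymbol\chi_C^{\rm T}\varphi_{C'}(\boldsymbol x))^2\gtrsim n\varrho^d$. With (b) this yields
$$\operatorname{tr}(K\Sigma^{-1}R)\gtrsim(\varrho/\varrho')^dM_\varrho\,n\varrho^{2\alpha_0}.$$
Insert this in (27) and sum over the $O(\log n)$ scales. ∎

**Lemma 15.** *For quasi-uniform $Z$ with $m\le n/\log^2n$, and $\lambda\in U$,*
$$s_\lambda(\omega)|\psi_\omega|^2\lesssim r_m\min\big\{1,(m^{1/d}/|\omega|)^{2\alpha}\big\}.$$

*Proof.* By Lemma 14(a), $|((I-P_Z)h)(\boldsymbol x)|^2\lesssim r_m\|h\|_{\mathbb H}^2$ for all $h$. Taking $h=\chi e^{\mathrm i\omega\cdot x}$ as in Lemma 10 gives the bound $r_m$.

Next take $h=\sum_ze^{\mathrm i\omega\cdot z}\varphi_z$, with disjoint bumps of width $\asymp m^{-1/d}$ and $\varphi_z(z)=1$. Then $\psi_\omega=e_\omega-(P_Zh)(\boldsymbol x)$. By Lemma 13(a),
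$$|(P_Zh)(\boldsymbol x)|^2\lesssim n+r_m\|h\|^2_{\mathbb H}\lesssim n.$$
So $s_\lambda|\psi_\omega|^2\lesssim ns_\lambda\lesssim r_m(m^{1/d}/|\omega|)^{2\alpha}$. ∎

## References

- A. Artemev, D. R. Burt and M. van der Wilk. Tighter bounds on the log marginal likelihood of Gaussian process regression using conjugate gradients. *ICML*, 2021.
- M. Bauer, M. van der Wilk and C. E. Rasmussen. Understanding probabilistic sparse Gaussian process approximations. *NeurIPS*, 2016.
- D. R. Burt, C. E. Rasmussen and M. van der Wilk. Convergence of sparse variational inference in Gaussian processes regression. *JMLR*, 21, 2020.
- H.-S. Chen, D. G. Simpson and Z. Ying. Infill asymptotics for a stochastic process model with measurement error. *Statistica Sinica*, 10, 2000.
- L. Devroye and L. Györfi. *Nonparametric Density Estimation: The $L_1$ View*. Wiley, 1985.
- E. Harvey, G. Pleiss and M. C. Hughes. Occam's razor is only as sharp as your ELBO. arXiv:2604.25984, 2026.
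- M. Kac, W. L. Murdock and G. Szegő. On the eigen-values of certain Hermitian forms. *J. Rational Mech. Anal.*, 2, 1953.
- B. Laurent and P. Massart. Adaptive estimation of a quadratic functional by model selection. *Ann. Statist.*, 28, 2000.
- F. J. Narcowich, J. D. Ward and H. Wendland. Sobolev bounds on functions with scattered zeros, with applications to radial basis function surface fitting. *Math. Comp.*, 74, 2005.
- D. Nieman and B. Szabó. Adaptive sparse variational approximations for Gaussian process regression. arXiv:2504.03321, 2025.
- D. Nieman, B. Szabó and H. van Zanten. Contraction rates for sparse variational approximations in Gaussian process regression. *JMLR*, 23, 2022.
- D. Nieman, B. Szabó and H. van Zanten. Uncertainty quantification for sparse spectral variational approximations in Gaussian process regression. *Electron. J. Stat.*, 17, 2023.
- A. Rahimi and B. Recht. Random features for large-scale kernel machines. *NeurIPS*, 2007.
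- A. B. Simas and J. Wallin. Local asymptotic normality for spectral-tail likelihoods under fixed-domain sampling. arXiv:2610.09105, 2026.
- M. L. Stein. Limitations on low rank approximations for covariance matrices of spatial data. *Spatial Statistics*, 8, 2014.
- M. L. Stein, J. Chen and M. Anitescu. Stochastic approximation of score functions for Gaussian processes. *Ann. Appl. Stat.*, 7, 2013.
- W. Tang, L. Zhang and S. Banerjee. On identifiability and consistency of the nugget in Gaussian spatial process models. *J. R. Stat. Soc. B*, 83, 2021.
- M. K. Titsias. Variational learning of inducing variables in sparse Gaussian processes. *AISTATS*, 2009.
- M. K. Titsias. New bounds for sparse variational Gaussian processes. *ICML*, 2025.
- R. E. Turner and M. Sahani. Two problems with variational expectation maximisation for time series models. In *Bayesian Time Series Models*. Cambridge University Press, 2011.
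- T. Westling and T. H. McCormick. Beyond prediction: a framework for inference with variational approximations in mixture models. *J. Comput. Graph. Statist.*, 28, 2019.
- H. Zhang. Inconsistent estimation and asymptotically equal interpolations in model-based geostatistics. *JASA*, 99, 2004.
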